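# A short proof that multistable Lévy motions are semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Guével, Lévy Véhel and Liu proved that the two multistable Lévy motions are semimartingales and differ by an explicit process of finite variation. We give a one-page proof based on Doob's $L^2$ inequality and Abel's test. It needs the stability index to be only continuous and of finite variation, rather than $C^1$. In a separate section we show that their statement for general kernels holds exactly when the index stays below 1, and we prove a replacement valid for all indices.

## 1. The theorem

Fix $T>0$ and a continuous function $\alpha:[0,T]\to[c,d]\subset(0,2)$. Take three independent sequences:

- the arrival times $Y_1<Y_2<\cdots$ of a Poisson process of rate $T$ (so $Y_i=\Gamma_i/T$ in the notation of [LLL]);
- i.i.d. variables $V_i$, uniform on $[0,T]$;
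- i.i.d. symmetric signs $\gamma_i=\pm1$.

The triples $(V_i,Y_i,\gamma_i)$ form a Poisson point process. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by its unlabelled points with $V_i\le t$.

The function
$$C_u=\Big(\int_0^\infty x^{-u}\sin x\,dx\Big)^{-1}=\frac2\pi\,\Gamma(u)\sin\frac{\pi u}{2}$$
is positive and smooth on $(0,2)$. Put
$$\kappa(u)=C_u^{1/u},\qquad g_i(u)=\kappa(u)\,Y_i^{-1/u},\qquad \varepsilon_i(t)=\gamma_i\mathbf 1_{\{V_i\le t\}},$$
and define
$$L_F(t)=\sum_{i\ge1} g_i(\alpha(t))\,\varepsilon_i(t),\qquad L_I(t)=\sum_{i\ge1} g_i(\alpha(V_i))\,\varepsilon_i(t),\qquad D(t)=\sum_{i\ge1} g_i'(\alpha(t))\,\varepsilon_i(t).\tag{1}$$
Here $L_F$ is the *field-based* multistable Lévy motion [FLV, LL], and $L_I$ is the *independent-increments* one [FL, LLL].

**Theorem 1.** *Suppose that $\alpha$ is continuous and of finite variation.*

**(a)** *Almost surely, the three series in (1) converge uniformly on $[0,T]$.*

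**(b)** *Almost surely, for all $t\in[0,T]$,*
$$L_F(t)=L_I(t)+A(t),\qquad A(t)=\int_0^t\sum_{i\ge1}\gamma_i\,g_i'(\alpha(s))\,\mathbf 1_{\{V_i<s\}}\,d\alpha(s).\tag{2}$$
*The process $A$ is continuous, adapted and of finite variation.*

**(c)** *Write $L_I=J+M$, where $J$ collects the terms with $Y_i<1$ and $M$ those with $Y_i\ge1$. Then $J$ is adapted and of finite variation, and $M$ is a square-integrable martingale. Hence $L_I$ and $L_F$ are semimartingales.*

### Previous work

For $\alpha\in C^1$, this is the main result of Le Guével, Lévy Véhel and Liu [LLL, Propositions 4 and 5, Corollary 7, Theorem 8]. All references to [LLL] are to its arXiv version. Substituting $d\alpha(s)=\alpha'(s)\,ds$ in (2) gives exactly their formula for $A$.

Theirs is the only proof I know of. Later papers, such as [LG, FaLV], quote the result. Its difficulty lies in the uniform convergence of $D$ [LLL, Lemma 9]. That argument replaces the arrival times by integers, separates the cases $d<1$ and $d\ge1$, cuts the series into dyadic blocks, and discretises $\alpha$ for each block. It then applies exponential tail bounds and the Borel–Cantelli lemma to complete and incomplete blocks. Finally, it estimates the error made in replacing the arrival times.

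Related general tools do not give this convergence directly:

- The theorem of [DD] concerns a fixed index.
- The results of [BL] are uniform in the index, but require continuous summands.
- The Itô–Nisio theorem of [BR1] requires a càdlàg limit to be known in advance.
- A stochastic Fubini argument, of the kind used for Volterra processes [P], gives identities such as (2) up to modification. It does not by itself show that the series converge for all $t$ at once.

### What is new

The simplification is to freeze the index at its worst value $d$. Once $Y_i\ge1$, passing from $d$ to any $u\le d$ multiplies the terms by a *decreasing* sequence in $[0,1]$. By Abel's test, this preserves uniform convergence. The variation of the index therefore needs no probabilistic estimate, and one second-moment bound replaces all the steps of [LLL, Lemma 9] listed above. The weaker hypothesis on $\alpha$ comes at no extra cost.

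The ingredients are classical. Applying Doob's inequality twice, as in Lemma 2, is Cairoli's device [C]. Abel summation and Doob's inequality were combined in a different way, for multistable wavelet series, in [AH]. The termwise identity in Step 2 is the one used in [LLL]. No result of [LLL] is assumed.

Theorem 6 of [LLL] also asserts the semimartingale property for a general class of kernels. That assertion is false as stated. Section 3 proves it for every $\alpha$ for which it is true, refutes it for every other $\alpha$, and gives a replacement. Theorem 1 does not depend on Section 3.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $v_i\in[0,T]$ and $b_i\in\mathbb R$ be deterministic, with $\sum b_i^2<\infty$. Then almost surely $\sum_i\gamma_ib_i\mathbf 1_{\{v_i\le t\}}$ converges uniformly in $t\in[0,T]$.*

*Proof.* Let
$$S_{m,n}=\max_t\Big|\sum_{m<i\le n}\gamma_ib_i\mathbf 1_{\{v_i\le t\}}\Big|.$$
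List the indices $m<i\le n$ in order of increasing $v_i$. The sums inside the maximum are then partial sums of independent centred variables, so Doob's inequality gives $\mathbb E S_{m,n}^2\le4\sum_{i>m}b_i^2$.

By convexity of the supremum norm, $(S_{m,n})_{n>m}$ is a submartingale. A second use of Doob's inequality gives
$$\mathbb E\sup_{n>m}S_{m,n}^2\le16\sum_{i>m}b_i^2\xrightarrow[m\to\infty]{}0 .$$
Thus $\inf_m\sup_{n>m}S_{m,n}=0$ almost surely, which is the uniform Cauchy criterion. ∎

**Step 1: convergence.** Almost surely $Y_i/i\to1/T$. Hence each of the three sequences
$$g_i(\alpha(V_i)),\qquad Y_i^{-1/d},\qquad Y_i^{-1/d}\log Y_i$$
is $O(i^{-1/d}\log i)$, and is square summable because $d<2$. Apply Lemma 2 conditionally on $(V_i,Y_i)_{i\geq1}$. Almost surely, the series for $L_I$ converges uniformly in $t$, and so do the series
$$\sum_i x_i(t),\qquad x_i(t)=Y_i^{-1/d}(\log Y_i)^j\,\varepsilon_i(t),\qquad j=0,1 .$$

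Take $m$ with $Y_m\ge1$. For every $u\in[c,d]$, the weights $\lambda_i=Y_i^{1/d-1/u}$, $i>m$, are nonincreasing and lie in $[0,1]$. Summation by parts gives
$$\Big|\sum_{m<i\le n}\lambda_i\,x_i(t)\Big|\le\max_{m<l\le n}\Big|\sum_{m<i\le l}x_i(t)\Big| .$$
The right side does not involve $u$, and it tends to $0$ as $m\to\infty$, uniformly in $n$ and $t$. So $\sum_iY_i^{-1/u}(\log Y_i)^j\varepsilon_i(t)$ converges uniformly in $(t,u)$ for $j=0,1$. Since
$$g_i'(u)=\big(\kappa'(u)+\kappa(u)u^{-2}\log Y_i\big)Y_i^{-1/u},$$
it follows that
$$\sum_i g_i(u)\varepsilon_i(t)\ \text{ and }\ \sum_i g_i'(u)\varepsilon_i(t)\ \text{ converge uniformly on }[0,T]\times[c,d].\tag{3}$$
Setting $u=\alpha(t)$ proves (a). In particular, $L_F$, $L_I$ and $D$ are càdlàg, and the series of left limits of their terms also converge uniformly. The integrand in (2) is therefore $D(s-)$.

**Step 2: the identity.** By the chain rule, for every $i$ and $t$,
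$$g_i(\alpha(t))\,\varepsilon_i(t)=g_i(\alpha(V_i))\,\varepsilon_i(t)+\int_0^t g_i'(\alpha(s))\,\varepsilon_i(s-)\,d\alpha(s).$$
Sum over $i$. Uniform convergence lets us exchange sum and integral, which gives (2). Since the paths of $D$ are bounded, $A$ is continuous and of finite variation.

**Step 3: the martingale.** Each series is the limit, as $y\to\infty$, of its finite sum over $\{i:Y_i\le y\}$. At time $t$, this sum is a function of the points with $V_i\le t$. So $L_F,L_I,D,A,J$ and $M$ are adapted. The process $J$ has finitely many terms, hence finite variation.

Likewise, $M(t)-M(s)$ is a function of the points with $s<V_i\le t$, so it is independent of the points with $V_i\le s$. Its law is symmetric. By orthogonality of the signs and Fatou's lemma,
$$\mathbb E\big(M(t)-M(s)\big)^2\le\mathbb E\sum_{Y_i\ge1}g_i(\alpha(V_i))^2\le T\max_{[c,d]}\kappa^2\int_1^\infty y^{-2/d}\,dy<\infty .$$
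Hence the càdlàg process $M$ is a square-integrable martingale. Thus $L_I=M+J$ and $L_F=M+(J+A)$ are semimartingales. ∎

### Two remarks on the definitions

*The filtration.* Both processes jump exactly at the times $V_i$, by $\gamma_ig_i(\alpha(V_i))$. The time and size of a jump determine $(V_i,Y_i,\gamma_i)$. So $(\mathcal F_t)$ is also the augmented natural filtration of each of $L_F$ and $L_I$.

*The law of $L_I$.* Let $\phi=\sum_j\theta_j\mathbf 1_{[0,t_j]}$. The exponential formula for Poisson sums shows that the joint characteristic function of $(L_I(t_j))_j$ at $(\theta_j)_j$ is
$$\exp\Big(-\int_0^T\!\!\int_0^\infty\Big[1-\cos\Big(\phi(v)\,(C_{\alpha(v)}/y)^{1/\alpha(v)}\Big)\Big]dy\,dv\Big)=\exp\Big(-\int_0^T|\phi(v)|^{\alpha(v)}dv\Big).$$
The equality follows from a change of variable and $u\int_0^\infty(1-\cos x)x^{-1-u}dx=1/C_u$. This is the law by which $L_I$ is defined in [FL].

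## 3. General kernels

In this section $\alpha\in C^1[0,T]$ and $h_i=g_i\circ\alpha$. For a bounded measurable $f$ on $[0,T]^2$, let
$$X(t)=\sum_{i\ge1}\gamma_i\,h_i(t)\,f(t,V_i).$$
This is the process of [LLL, Theorem 6] multiplied by $T^{1/\alpha(t)}$. That positive $C^1$ factor does not affect the semimartingale property.

Let $W(x)$ be the total variation of $f(\cdot,x)$. Theorem 6 of [LLL] asserts that $X$ is a semimartingale under the following hypothesis.

> **(H)** $X$ is càdlàg and adapted, and $\int_0^TW(x)^p\,dx<\infty$ for some $p\in(d,2)$.

The argument given there applies the von Bahr–Esseen inequality to a sum $\sum_i\gamma_iZ_i$ in which each $Z_i$ involves a predictable integrand. That integrand may depend on the signs, so the inequality does not apply.

The obstruction is known for Lévy-driven moving averages in the filtration of the noise. If the noise has infinite variation, the kernel must be absolutely continuous [BP]. The counterexample below covers variable indices and every filtration. The splitting of the kernel in part (iii) follows the structure theorem of [BR2].

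**Theorem 3.**

**(i)** *If $\max\alpha<1$, then (H) implies that $X$ has finite variation, and so is a semimartingale.*

**(ii)** *If $\max\alpha\ge1$, the kernel $f(t,x)=\mathbf 1_{\{x\le t\}}+\mathbf 1_{\{2x\le t\}}$ satisfies (H), but $X$ is not a semimartingale in any filtration.*

**(iii)** *With no restriction on $\max\alpha$, let $f(t,x)=a(x)\mathbf 1_{\{x\le t\}}+r(t,x)$, where $a$ and $r$ are bounded and measurable and $r(t,x)=0$ for $x>t$. Suppose that $t\mapsto r(t,\cdot)$ has finite variation as a map into $L^p([0,T],dx/T)$, for some $p\in[1,2]$ with $p>d$. If $X$ is càdlàg, then it is an $(\mathcal F_t)$-semimartingale.*

*Proof.* Let $B_i=\|h_i\|_\infty+\|h_i'\|_\infty$, which is a function of $Y_i$. Almost surely $B_i=O(i^{-1/d}\log i)$, so
$$\sum_iB_i^p<\infty\qquad\text{for every }p>d.\tag{4}$$
Write $\mathbb E_Y$ for conditional expectation given $(Y_i)$.

**(i)** We may lower $d$ to $\max\alpha$, and then $p$ to $\min(p,1)$, so that $d<p\le1$. The $i$th term of $X$ has total variation at most
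$$q_i=B_i\big(W(V_i)+T\|f\|_\infty\big).$$
By (H) and (4), $\mathbb E_Y\sum q_i^p<\infty$. Since $p\le1$, it follows that $\sum q_i<\infty$ almost surely.

**(ii)** The idea is that each jump at $V_i$ announces a jump of the same sign at $2V_i$.

We have $|f|\le2$ and $W\le2$. By (3), the series
$$X(t)=\sum_ih_i(t)\big(\varepsilon_i(t)+\varepsilon_i(t/2)\big)$$
converges uniformly. So $X$ is càdlàg and $(\mathcal F_t)$-adapted, and (H) holds.

Almost surely, the numbers $V_i,2V_i,4V_i$ ($i\ge1$) are all distinct. Thus $X$ jumps by $\gamma_ih_i(V_i)$ at $V_i$, by $\gamma_ih_i(2V_i)$ at $2V_i$ when $2V_i\le T$, and nowhere else. In particular, it does not jump at $4V_i$.

Suppose that $X$ is a semimartingale in some filtration, which we may take to satisfy the usual conditions. Given $n$, let $\tau_1<\tau_2<\cdots$ be the finitely many times in $(0,T/2]$ at which $|\Delta X|>1/n$. Each $2\tau_k$ is a predictable time, and the sign of $\Delta X(\tau_k)$ is known strictly before it. Hence
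$$H^n_t=\sum_k\operatorname{sgn}\big(\Delta X(\tau_k)\big)\mathbf 1_{\{t=2\tau_k\}}$$
is predictable and bounded by $1$, and
$$\int_0^TH^n\,dX=\sum_k\operatorname{sgn}\big(\Delta X(\tau_k)\big)\,\Delta X(2\tau_k)=\sum_{i:\ 2V_i\le T,\ h_i(V_i)>1/n}h_i(2V_i).$$
The $H^n$ converge pointwise. Integrals of uniformly bounded, pointwise convergent predictable processes against a semimartingale converge in probability to a finite limit [JS, Theorem I.4.31]. So $\sum_{2V_i\le T}h_i(2V_i)<\infty$ almost surely.

Since $Y_i/i$ is bounded, there is a random $\eta>0$ with $h_i(t)\ge\eta\, i^{-1/\alpha(t)}$ for all $i$ and $t$. Therefore the independent $[0,1]$-valued variables
$$\xi_i=i^{-1/\alpha(2V_i)}\ \text{ if }2V_i\le T,\qquad \xi_i=0\ \text{ otherwise,}$$
have an almost surely finite sum. By Kolmogorov's three-series theorem, $\sum\mathbb E\xi_i<\infty$.

Now choose $t_0$ with $\alpha(t_0)\ge1$. As $\alpha$ is $C^1$, there is a constant $K$ with $1/\alpha(t)\le1+K|t-t_0|$. Integrating only over $|t-t_0|\le1/\log i$ gives, for large $i$,
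$$\mathbb E\xi_i=\frac1{2T}\int_0^Ti^{-1/\alpha(t)}\,dt\ge\frac{e^{-K}}{2T\,i\log i}.$$
This is not summable, a contradiction.

**(iii)** The proof of Theorem 1 is unchanged if the $i$th term is multiplied by the bounded factor $a(V_i)$. So the kernel $a(x)\mathbf 1_{\{x\le t\}}$ contributes a semimartingale. The remainder $R$, with kernel $r$, is càdlàg and adapted. We show that it has finite variation.

For $s<t$, write $R(t)-R(s)=\sum\gamma_iz_i$, where $z_i=h_i(t)r(t,V_i)-h_i(s)r(s,V_i)$. Average first over the signs, then use $\|z\|_{\ell^2}\le\|z\|_{\ell^p}$ and Jensen's inequality:
$$\begin{aligned}\mathbb E_Y|R(t)-R(s)|&\le\mathbb E_Y\|z\|_{\ell^2}\le\Big(\sum_i\mathbb E_Y|z_i|^p\Big)^{1/p}\\&\le\Big(\sum_iB_i^p\Big)^{1/p}\Big(\|r(t,\cdot)-r(s,\cdot)\|_p+\|r\|_\infty(t-s)\Big).\end{aligned}$$
Sum over the intervals of the $n$th dyadic partition of $[0,T]$. By (4) and the assumption on $r$, the resulting sums are almost surely bounded in $n$. Since $R$ is càdlàg, its variations along these partitions increase to its total variation. By monotone convergence, the total variation is almost surely finite. ∎

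## References

[AH] A. Ayache, J. Hamonier, *Wavelet series representation for multifractional multistable Riemann–Liouville process*, arXiv:2004.05874.

[BL] H. Biermé, C. Lacaux, *Modulus of continuity of some conditionally sub-Gaussian fields, application to stable random fields*, Bernoulli 21 (2015), 1719–1759.

[BP] A. Basse, J. Pedersen, *Lévy driven moving averages and semimartingales*, Stochastic Process. Appl. 119 (2009), 2970–2991.

[BR1] A. Basse-O'Connor, J. Rosiński, *On the uniform convergence of random series in Skorohod space and representations of càdlàg infinitely divisible processes*, Ann. Probab. 41 (2013); arXiv:1111.1682.

[BR2] A. Basse-O'Connor, J. Rosiński, *On infinitely divisible semimartingales*, Probab. Theory Related Fields 164 (2016); arXiv:1404.7598. See also arXiv:1209.1644.

[C] R. Cairoli, *Une inégalité pour martingales à indices multiples et ses applications*, Séminaire de Probabilités IV, Springer, 1970, 1–27.

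[DD] Y. Davydov, C. Dombry, *On the convergence of LePage series in Skorokhod space*, Statist. Probab. Lett. 82 (2012); arXiv:1107.2193.

[FaLV] X. Fan, J. Lévy Véhel, *Multistable Lévy motions and their continuous approximations*, arXiv:1503.06623.

[FL] K. J. Falconer, L. Liu, *Multistable processes and localizability*, Stoch. Models 28 (2012), 503–526.

[FLV] K. J. Falconer, J. Lévy Véhel, *Multifractional, multistable, and other processes with prescribed local form*, J. Theoret. Probab. 22 (2009), 375–401.

[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[LG] R. Le Guével, *The Hausdorff dimension of the range of the Lévy multistable processes*, arXiv:1502.06727.

[LL] R. Le Guével, J. Lévy Véhel, *A Ferguson–Klass–LePage series representation of multistable multifractional motions and related processes*, Bernoulli 18 (2012), 1099–1127.

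[LLL] R. Le Guével, J. Lévy Véhel, L. Liu, *On two multistable extensions of stable Lévy motion and their semi-martingale representations*, J. Theoret. Probab. 28 (2015); arXiv:1209.2236.

[P] P. Protter, *Volterra equations driven by semimartingales*, Ann. Probab. 13 (1985), 519–530.
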